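\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Euler}{Euler}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathscr G}
\newcommand{\cR}{\mathscr R}
\newcommand{\cT}{\mathscr T}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\one}{\mathbf 1}
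\begin{document}

\title{Kramers--Wannier duality by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the duality theorem of Freed and Teleman. The theorem identifies $3$-dimensional gauge theory for a finite group $G$ with the Turaev--Viro theory of $\Rep(G)$, and it matches their Ising boundary theories, line defects, and order and disorder operators. The proof uses two formulas: the projection onto invariants as an average over $G$, and Fourier inversion. In the interior of a $3$-manifold they turn the state sum into a count of bundles. On the boundary they turn the dual Ising partition function into a sum over spins. All scale factors are explicit.
\end{abstract}
\maketitle

Kramers and Wannier \cite{KW} discovered that the planar Ising model at high temperature is equivalent to the Ising model on the dual lattice at low temperature. On a surface of positive genus the equivalence mixes twisted sectors. For spins in a nonabelian group $G$ there is not even a dual group to house the dual spins. Freed and Teleman \cite{FT} met both difficulties by passing to three dimensions. They place the Ising model on the boundary of $G$-gauge theory, construct a dual model on the boundary of the Turaev--Viro theory of $\Rep(G)$, and show that the two systems are equivalent \cite[Theorem~8.13]{FT}.

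Their proof uses a Morse function to convert the lattice into a two-colored surface. A Morita equivalence then exchanges the colors, by the cobordism hypothesis for theories with boundaries and domain walls. Tannakian reconstruction and computations with colored bordisms tie the pictures to the explicit models.

Here we work with the explicit models directly. Each face in the $\Rep(G)$ theory carries a projection onto invariant vectors, and that projection is a sum over $G$. At an interior face the summation variable is a transition function of a bundle. At a boundary face it is an Ising spin. This gives three simplifications.
\begin{enumerate}
\item A single identity (Proposition~\ref{bulk}) compares the bulk theories on all $3$-manifolds, with arbitrary boundary and line defects. It needs no $6j$-symbols. Topological invariance of the state sum is a consequence of the identity and is not assumed.
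\item The duality of the lattice theories is one substitution (\S\ref{sub:KW}), which treats order operators, disorder operators and boundary circles together.
\item Morse theory and Tannakian reconstruction disappear. The cobordism hypothesis remains only as the \emph{definition} of the theories on a point (\S\ref{sub:orient}).
\end{enumerate}

The ingredients are old. We run backwards the character expansion of lattice gauge theories and sigma models \cite{OP,P}. For closed manifolds without defects, our treatment of faces and edges is the argument of Barrett and Westbury \cite{BW2}, specialized to a group algebra. The map on surfaces is the spin network map \cite{Ba}, which is used to compare Kitaev and Turaev--Viro models in \cite{BA,BK}; see \cite{BCKA} for the duality of those models. The Morita equivalence \cite{Os} and the description of line defects by Wirtinger colorings (compare \cite{AC}) are standard. General Morita invariance of state sums is studied in \cite{Mu,FGJS}. For abelian groups \v Severa \cite{S} gave a very short proof of Kramers--Wannier duality from Poincar\'e duality. The closest nonabelian work is that of Delcamp and Ishtiaque \cite{DI}, who recover the dual models of \cite{FT} by combining gauging with Fourier transforms, within a general state sum formalism. Our contribution is to reduce the whole theorem, defects and boundaries included, to one short computation.

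The theorem is stated in \S\ref{sec:summary}, and \S\ref{sec:review} recalls the two bulk theories. We compare them in \S\ref{sec:EM} and compare their lattice boundary theories in \S\ref{sec:lattice}. Abelian groups are the subject of \S\ref{sec:abelian}. We do not treat the variants in \cite{FT} for Hopf algebras and higher dimensions.

{\small\tableofcontents}

\section{Summary of results}\label{sec:summary}

\subsection{Two formulas}
Let $G$ be a finite group of order $n$, with identity element $1$. The letter $x$ ranges over its irreducible representations, and $d_x=\dim x$. For any representation $U$ the canonical projection $U\to U^G$ is
\begin{equation}\label{avg}
\frac1n\sum_{h\in G}h .
\end{equation}
The Fourier transform $\Fun(G)\to\bigoplus_x\End(x)$ and its inverse are
\begin{equation}\label{fourier}
\theta^\vee(x)=\frac1{\sqrt n}\sum_{g}\theta(g)\,x(g^{-1}),
\qquad
\theta(g)=\frac1{\sqrt n}\sum_x d_x\tr\bigl(\theta^\vee(x)\,x(g)\bigr).
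\end{equation}
In particular $\sum_xd_x\tr x(g)$ is $n$ if $g=1$, and is $0$ otherwise.

\subsection{The duality theorem}
Write $\cG$ for gauge theory with group $G$ and $\cR$ for the Turaev--Viro theory of $\Rep(G)$. Let $\Vect[G]$ be the fusion category of $G$-graded vector spaces. The remaining terms are defined in \S\ref{sec:review} and \S\ref{sec:lattice}.

\begin{theorem}[Freed--Teleman]\label{main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a Morita equivalence between $\Vect[G]$ and $\Rep(G)$, compatible with orientation data, which exchanges the Dirichlet and Neumann boundary conditions. It identifies the categories of line defects, exchanging Wilson with 't~Hooft defects and order with disorder operators.
\item With this identification of defects, there is an isomorphism $\Phi\colon\cR\to\cG$ of oriented topological field theories with line defects.
\item Let $\theta$ be a function on $G$ with $\theta(g^{-1})=\theta(g)$. Take an oriented surface with $b$ boundary circles, a lattice $\Lambda$ with $N$ sites, and any order and disorder operators. Let $Z$ be its Ising partition function. Let $\iota$ be the partition function of the dual model, with lattice $\Lambda^\vee$, action $\theta^\vee$, and the exchanged operators. Then the two models have the same state spaces on the boundary circles, and
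\[
\Phi(\iota)=n^{(b-N)/2}\,Z .
\]
\item If $G=A$ is abelian, then $\cR$ is gauge theory for the Pontrjagin dual $A^\vee$, and $\iota$ is a constant times the Ising partition function of $(A^\vee,\theta^\vee,\Lambda^\vee)$. On a closed surface $Y$ without defects, $\Phi$ is the Fourier transform between functions on $H^1(Y;A^\vee)$ and on $H^1(Y;A)$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are \cite[Theorem~8.13]{FT}, with the scale factor made explicit. Adding (iv) gives the abelian theorem of \cite[\S1]{FT}. Part (i) concerns points and circles, and part (ii) concerns surfaces and $3$-manifolds. As in \cite{FT}, the theories are described in the latter dimensions by the bundle count and the state sum.

\section{Review of the two field theories}\label{sec:review}

\subsection{Gauge theory with line defects}
Let $\cZ$ be the category of finite dimensional representations of $G$ with a grading $W=\bigoplus_{m\in G}W_m$ such that $hW_m=W_{hmh^{-1}}$. Write $\pr_m$ for the projection onto $W_m$.

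A \emph{decorated $3$-manifold} is a compact oriented $3$-manifold $X$ with a neatly embedded, framed, oriented $1$-manifold $L$ whose components are labeled by objects of $\cZ$. Its boundary is a \emph{marked surface}: a closed oriented surface $Y$ with finitely many framed points, labeled by objects $W^j$. An arc labeled $W$ contributes $W$ at its initial point and $W^*$ at its final point. We write $X^\circ$ and $Y^\circ$ for the complements of the defects.

Let $P$ be a principal $G$-bundle on $X^\circ$, and consider a component of $L$ labeled $W$. Along its framing push-off there is a local system $W_P\subset P\times_GW$. It consists of the classes $[s,w]$ with $w\in W_m$, where transport around the meridian sends $s$ to $sm$. A bundle on $Y^\circ$ likewise gives vector spaces $W^j_P$. The state space $\cG(Y)$ consists of the assignments $P\mapsto\sigma(P)\in\bigotimes_jW^j_P$ which are invariant under isomorphisms of bundles. If $\partial X=Y$, then $X$ defines the linear functional
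\begin{equation}\label{gauge}
\cG_X(\sigma)=\sum_{[P]}\frac{1}{\#\Aut P}\,\langle L\rangle_P\;\sigma(P|_{Y^\circ}).
\end{equation}
Here $\langle L\rangle_P$ pairs the two ends of each arc by parallel transport in $W_P$, and takes the trace of the holonomy of $W_P$ around each closed component.

The cylinder gives a pairing $\cG(Y)\otimes\cG(\overline Y)\to\CC$. It is perfect, since dual representations of $\Aut P$ have dual spaces of invariants. The linear map of a bordism is obtained from \eqref{gauge} by using this pairing to turn boundary components around. So it suffices to consider functionals.

\subsection{Turaev--Viro theory with line defects}
Let $\cT$ be a spherical fusion category, with simple objects $x$ of dimension $d_x$, and put $D=\sum d_x^2$. For $\cT=\Rep(G)$ we have $D=n$. Defects are labeled by objects $W$ of the Drinfeld center, which come with half-braidings $c_x\colon W\otimes x\to x\otimes W$.

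Let $\Delta$ be a piecewise linear cell decomposition of a marked surface $Y$, with $N_0$ vertices, $N_1$ edges and $N_2$ faces, and with the marked points inside faces. Draw the dual graph, which has a \emph{node} in each face. Join each marked point to the node of its face by a \emph{leg}, which leaves the point along its framing. A \emph{labeling} $\ell$ assigns a simple object to each oriented dual edge, with opposite orientations receiving dual objects. Let $y_f(\ell)$ be the tensor product, in cyclic order, of the labels of the dual edges and legs leaving the node of $f$. Put
\[
H_f(\ell)=\Hom\bigl(\one,y_f(\ell)\bigr),\qquad V(\Delta)=\bigoplus_\ell\bigotimes_fH_f(\ell).
\]

Suppose $Y=\partial X$. Extend $\Delta$ to a cell decomposition $K$ of $X$, with $k_i$ interior cells of dimension $i$, so that $L$ misses the edges and crosses the faces transversally. Draw nodes, dual edges and legs in every face. Now look outward from the center of a $3$-cell $C$. After an isotopy we see a diagram on the sphere $\partial C$. It shows the dual graph of $\partial C$ and, in front of it, the tangle $L\cap C$. The tangle has the blackboard framing, is joined to the nodes by its legs, and passes in front of no node or leg.

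Label all edges of $K$, and read each crossing as the half-braiding of the front strand. The diagram then evaluates to a linear form on $\bigotimes_{f\subset\partial C}H_f(\ell)$. The two sides of an interior face carry dual spaces, and there we insert the canonical element. On the boundary faces we insert the $\ell$-component of a vector $\psi\in V(\Delta)$. Call the resulting number $\langle\ell,\psi\rangle$, and set
\begin{equation}\label{TV}
\cR_X(\psi)=D^{-k_0-N_0/2}\sum_\ell\;\langle\ell,\psi\rangle\prod_{e\in K}d_{\ell(e)} .
\end{equation}
The state space $\cR(Y)$ is the quotient of $V(\Delta)$ by the kernel of the cylinder pairing. Equivalently, it is the image of the cylinder projector.

This is the state sum of \cite{TV,BW1} in the polyhedral form of \cite{KB}, except that we do not confine $L$ to special cells. Boundary edges are given the same weight as interior edges; other conventions rescale the summands of $V(\Delta)$.

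\subsection{Boundary conditions and point operators}
Suppose $\cT$ has a fiber functor $\phi\colon\cT\to\Vect$. For $\Vect[G]$ and $\Rep(G)$ we use the forgetful functors. The \emph{Dirichlet} boundary condition is the regular module $\cT$. The \emph{Neumann} boundary condition is $\Vect$, with $\cT$ acting through $\phi$. An object $W$ of the center gives an object of $\cT$ and also a module endofunctor of $\Vect$. The point operators of \cite[\S8]{FT} are the morphisms to these from the respective units. Concretely:

\begin{definition}\label{ops}
An \emph{order operator} with label $W$ is a vector in $\Hom_\cT(\one,W)\subset\phi(W)$. A \emph{disorder operator} is a vector $\xi\in\phi(W)$ such that $\phi(c_x)(\xi\otimes u)=u\otimes\xi$ for all $x$ and all $u\in\phi(x)$. A \emph{Wilson defect} is a sum of simple labels each of which has a nonzero order operator. A \emph{'t~Hooft defect} is defined in the same way using disorder operators.
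\end{definition}

\section{Electromagnetic duality}\label{sec:EM}

\subsection{Points and circles}\label{sub:points}
A $\cT$-module endofunctor of $\Vect$ is a vector space $W$ with isomorphisms $c_x\colon W\otimes\phi(x)\to\phi(x)\otimes W$ which are natural and multiplicative in $x$. For $\cT=\Vect[G]$ this is an action of $G$ on $W$: on the line of degree $h$ we have $c(w\otimes u)=u\otimes h^{-1}w$. For $\cT=\Rep(G)$, by \eqref{fourier}, every natural family is uniquely of the form $c_x(w\otimes u)=\sum_mm^{-1}u\otimes p_mw$ with $p_m\in\End(W)$. Multiplicativity says that $p_mp_{m'}=\delta_{m,m'}p_m$ and $\sum p_m=1$. So the structure is a grading of $W$, and
\begin{equation}\label{cross}
c_x(w\otimes u)=m^{-1}u\otimes w,\qquad w\in W_m .
\end{equation}

Thus $\Vect$ is a bimodule category over $\Rep(G)$ and $\Vect[G]$, in which each of the two is the category of module endofunctors for the other. This is what it means for a bimodule to be a Morita equivalence \cite[\S4.1]{ENO}. Tensoring with the bimodule, or with its inverse, sends the regular module on one side to $\Vect$ on the other. Hence the Dirichlet and Neumann conditions are exchanged. The domain wall between them is preserved, since $\phi$ is the only simple module functor $\cT\to\Vect$.

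An object of the center is an object $W$ of $\cT$ together with such a family $c$ consisting of morphisms of $\cT$. In both cases this is a vector space with an action and a grading which satisfy $hW_m=W_{hmh^{-1}}$. So both centers are $\cZ$. The identification is the one induced by the bimodule, on which $W$ acts from either side by the same endofunctor. The two braidings agree after transposing tensor factors, and both twists are $w\mapsto m^{-1}w$ on $W_m$. Definition~\ref{ops} now reads:
\begin{equation}\label{table}
\begin{array}{c|cc}
&\text{order operators}&\text{disorder operators}\\ \hline
\Vect[G]&W_1&W^G\\
\Rep(G)&W^G&W_1
\end{array}
\end{equation}
The first row gives the usual defects of gauge theory. A Wilson defect is a representation placed in degree $1$, and a simple 't~Hooft defect is the linear span of a conjugacy class. The second row is the first with its entries exchanged. This proves Theorem~\ref{main}(i), apart from the clause on orientations.

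\subsection{Orientation data}\label{sub:orient}
In \cite{FT} a fully extended oriented theory is defined, through the cobordism hypothesis, by a fusion category with $SO_3$-invariance data. These data come from the spherical structure; see \cite[\S\S5--6]{FST}. We check that the Morita equivalence respects them. Nothing else in this paper depends on the check.

Two choices of such data on one fusion category are two sections of a bundle over $BSO_3$. The fiber has $\pi_2$ equal to the group of invertible objects of the center, $\pi_3=\CC^\times$, and no higher homotopy groups \cite[\S7]{ENO}. Now $BSO_3$ is simply connected and $H^3(BSO_3;\CC^\times)=0$. So the only obstruction to a homotopy between the sections is an invertible object $z$, which arises on the generator of $\pi_2BSO_3$. The two twists on the center differ by the double braiding with $z$. In our case the twists agree and the braiding of $\cZ$ is nondegenerate, so $z=\one$. Therefore the Morita equivalence is an equivalence of fully extended oriented theories. Orientation data on either boundary condition are unique up to a scalar, which affects only overall factors.

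\subsection{Surfaces}
From now on $\cT=\Rep(G)$. Orient each dual edge. Replacing every space of invariants in $V(\Delta)$ by the ambient representation gives
\[
\widetilde V=\bigoplus_\ell\bigotimes_fy_f(\ell)=\bigotimes_e\Bigl(\bigoplus_xx\otimes x^*\Bigr)\otimes\bigotimes_jW^j .
\]
One copy of $G$ acts for each face, and $V(\Delta)$ is the subspace of invariants. Fourier inversion \eqref{fourier} on each edge is an isomorphism
\[
\widetilde V\longrightarrow\Fun\Bigl(G^{N_1},\bigotimes\nolimits_jW^j\Bigr),\qquad\tau\longmapsto\check\tau .
\]
Suppose $e$ runs from the face $f$ to the face $f'$, and the $j$th marked point lies in $f_j$. Then $h=(h_f)$ acts by
\begin{equation}\label{action}
(h\tau)\check{\ }\bigl((g_e)\bigr)=\Bigl(\bigotimes\nolimits_jh_{f_j}\Bigr)\,\check\tau\bigl((h_{f'}^{-1}g_eh_f)\bigr).
\end{equation}

Given a bundle $P$ on $Y^\circ$, trivialize it at the nodes. Let $g=(g_e)$ be the parallel transports along the dual edges. Let $m=(m_j)$ be the meridian holonomies, based at the nodes by way of the legs. For $\psi\in V(\Delta)$ define
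\begin{equation}\label{Phi}
(\Phi\psi)(P)=n^{N_2/2}\,\pr_m\check\psi(g)\;\in\;\bigotimes\nolimits_jW^j_{m_j}=\bigotimes\nolimits_jW^j_P .
\end{equation}
By \eqref{action} this is independent of the trivializations, so $\Phi\psi\in\cG(Y)$. In words, $\Phi$ contracts the indices of $\psi$ by parallel transport along the dual edges, projects onto the spaces $W^j_P$, and multiplies by $n^{(N_2-N_1)/2}\prod_ed_{\ell(e)}$.

\begin{lemma}\label{onto}
The map $\Phi\colon V(\Delta)\to\cG(Y)$ is surjective.
\end{lemma}

\begin{proof}
The dual edges and the based meridians generate the fundamental groupoid of $Y^\circ$ on the set of nodes. So $(g,m)$ determines the trivialized bundle. Given $\sigma\in\cG(Y)$, let $\sigma(g,m)$ be its value on that bundle, or $0$ if there is no such bundle. The function $g\mapsto\sum_m\sigma(g,m)$ is invariant under \eqref{action}. Hence it equals $n^{N_2/2}\check\psi$ for some $\psi\in V(\Delta)$, and then $\Phi\psi=\sigma$.
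\end{proof}

\subsection{Three-manifolds}
We choose the sense of meridians so that, in the crossing $c_x$, the strand $x$ passes behind $W$ against that sense.

\begin{proposition}\label{bulk}
For every decorated $3$-manifold $X$ and every $\psi\in V(\Delta)$,
\[
\cR_X(\psi)=\cG_X(\Phi\psi).
\]
\end{proposition}

\begin{proof}
A diagram in $\Rep(G)$ is evaluated by contracting indices, so $\langle\ell,\psi\rangle$ is a contraction of ordinary tensors. We expand it one dimension at a time.

\smallskip
\emph{The $3$-cells.} In the diagram of a cell $C$, divide $L$ into arcs at the places where it passes behind itself. Insert $1=\sum_m\pr_m$ on each arc. By \eqref{cross}, a strand passing behind an arc of degree $m$ is acted on by $m^{\mp1}$. So a choice of degrees contributes zero unless it satisfies the Wirtinger relation at every crossing of $L$ with itself. By the Wirtinger presentation, the remaining choices are the isomorphism classes of bundles $P$ on $C\setminus L$ trivialized at the center of $C$.

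Extend the trivialization along lines of sight. Parallel transport along a strand is then the identity, except behind an arc of degree $m$, where it is $m^{\mp1}$. Thus the term indexed by $P$ contracts the indices by parallel transport: in $\ell(e)$ along the dual edges, and in $W_P$ along $L$.

\smallskip
\emph{The faces.} At an interior face $f$ we insert the canonical element of $U^G\otimes(U^*)^G$, where $U=y_f(\ell)$. As an endomorphism of $U$ this is the average \eqref{avg}. The term $h$ contributes zero unless $h$ conjugates the degrees of the legs on one side of $f$ to those on the other. The meridians, based along the legs, generate $\pi_1(f\setminus L)$. So the remaining $h$ are exactly the isomorphisms between the two bundles over $f\setminus L$, and we use them to glue.

The expansion is now $n^{-k_2}$ times a sum over bundles on the complement of $L$ and the $1$-skeleton of $K$, trivialized at the centers of the $3$-cells. Each term is still a contraction by parallel transport, and the set of terms does not depend on $\ell$.

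\smallskip
\emph{The edges.} The dual edges crossing an interior edge $e$ join up into a loop. It shrinks to a small circle around $e$ without meeting $L$. If $g$ is its holonomy, the sum over $\ell(e)$ contributes $\sum_xd_x\tr x(g)$. This is $n$ if the bundle extends across $e$, and $0$ otherwise. A bundle which extends across all interior edges extends uniquely to $X^\circ$, because the link of each vertex is a sphere or a disk.

For a boundary edge $e$, the dual edges join up into a path homotopic to the dual edge of $e$ in $Y^\circ$. The strands of $L$ supply the projections $\pr_{m_j}$ and the contraction $\langle L\rangle_P$. With the weights $d_{\ell(e)}$ of the boundary edges, the term indexed by $P$ is therefore
\[
n^{k_1-k_2}\,n^{(N_1-N_2)/2}\,\langle L\rangle_P\,(\Phi\psi)(P|_{Y^\circ}).
\]

\smallskip
\emph{The constant.} Up to isomorphism, a bundle $P$ has $n^{k_3}/\#\Aut P$ trivializations at the $k_3$ centers. Comparing \eqref{TV} with \eqref{gauge}, we find that $\cR_X(\psi)$ is $\cG_X(\Phi\psi)$ times $n$ to the power
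\[
-(k_0-k_1+k_2-k_3)-\tfrac12(N_0-N_1+N_2)=-\Euler(X,Y)-\tfrac12\Euler(Y).
\]
This is zero, since $\Euler(X)=\frac12\Euler(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Apply Proposition~\ref{bulk} to the cylinder on $Y$. It says that the cylinder pairing on $V(\Delta)$ is the pullback along $\Phi$ of the perfect pairing on $\cG(Y)$. By Lemma~\ref{onto}, applied to $\overline Y$, its kernel is $\ker\Phi$. By the same lemma for $Y$, the map $\Phi$ induces an isomorphism $\cR(Y)\to\cG(Y)$. These isomorphisms are multiplicative under disjoint union, and by Proposition~\ref{bulk} they intertwine all functionals, including the pairings. So they intertwine the maps of all decorated bordisms.
\end{proof}

\begin{remark}
Bordisms include mapping cylinders and cylinders which change the cell decomposition, so $\Phi$ is natural. It is built from the matrices $x(g)$ which define the bimodule of \S\ref{sub:points}: it lays a $\Rep(G)$-network over the transition functions of a bundle and evaluates each crossing by the bimodule structure.
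\end{remark}

\section{The lattice boundary theories}\label{sec:lattice}

\subsection{The Ising model}
A lattice $\Lambda$ on a closed oriented surface is the $1$-skeleton of a cell decomposition. We call its vertices \emph{sites} and its edges \emph{bonds}. Given a bundle $P$, a spin configuration $s$ is a choice of a point of $P$ over each site. In a trivialization, a bond $e$ from $v$ to $v'$ has weight $\theta(s_{v'}^{-1}g_es_v)$.

A point operator is a marked point with label $W$, a leg joining it to a site $v$, and a vector $\xi\in W$. It contributes the component $\pr_m(s_v\xi)\in W_P$. For an order operator, $W=W_1$; then $P$ must extend across the point, and the contribution is $[s_v,\xi]$. For a disorder operator, $\xi\in W^G$; then the contribution is the component of $\xi$ at the holonomy around the point, and only the face containing the point matters. These are the operators of \cite[\S4.4]{FT}.

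On a surface with boundary we require sites on each boundary circle. A weighted edge in the boundary is pushed inward, and an unweighted one is omitted. The state space of a circle with $r$ sites is spanned, in each holonomy sector $m$, by the spin configurations. It is the object
\begin{equation}\label{states}
E_r=\bigoplus_{m\in G}\CC[G^r]\in\cZ ,
\end{equation}
where $G$ conjugates $m$ and multiplies spins on the left. We cone off each circle, join its sites to the cone point, and attach to the cone point a leg labeled $E_r$. The cone point is called a \emph{cap}. It is not a site, and its $r$ edges are not bonds. From now on $Y$ is the resulting closed marked surface and $\Lambda$ includes the caps.

Suppose the edges at a cap are $e_1,\dots,e_r$, oriented toward it from the sites $v_1,\dots,v_r$. The partition function $Z\in\cG(Y)$ is
\begin{equation}\label{ising}
Z(P)=\sum_s\;\prod_{\text{bonds}}\theta(s_{v'}^{-1}g_es_v)\;\bigotimes_{\text{operators}}\pr_{m}(s_v\xi)\;\otimes\bigotimes_{\text{caps}}[g_{e_1}s_{v_1},\dots,g_{e_r}s_{v_r}]_m .
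\end{equation}
In each factor $m$ is the holonomy around the marked point concerned, and the last bracket is a basis vector of $E_r$ in degree $m$. We have taken all boundary circles to be outgoing. This loses nothing, because the duality which turns a circle around is itself given by the partition function of a cylinder without bonds.

\subsection{The dual model}
We recall the recipe of \cite[\S7.2]{FT} for a general pair $(\cT,\phi)$, and we write the point operators and boundary circles of \cite[\S8.2]{FT} in the same terms. Let $\Delta=\Lambda^\vee$, so that the nodes of $\Delta$ are the sites and caps. Projecting an object $y$ onto its $\one$-isotypic part and applying $\phi$ gives a map $\pi\colon\phi(y)\to\Hom(\one,y)$.

Place on each bond an Ising action $\vartheta\in\bigoplus_x\phi(x)\otimes\phi(x)^*$, with one tensor factor at each end. Place on the leg of each point operator its vector $\xi\in\phi(W)$.

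For the caps, let $\chi=\bigoplus_xx\otimes\phi(x)^*$, and let $I$ be left adjoint to the forgetful functor from the center to $\cT$. The state space of a circle with $r$ sites is $I(\chi^{\otimes r})$, and this object labels the leg at the cap. The unit $\chi^{\otimes r}\to I(\chi^{\otimes r})$ of the adjunction is an element
\[
\upsilon\in\bigoplus_{x_1,\dots,x_r}\Hom\bigl(\one,\,I(\chi^{\otimes r})\otimes x_r^*\otimes\dots\otimes x_1^*\bigr)\otimes\phi(x_1)\otimes\dots\otimes\phi(x_r).
\]
The first factor is the space $H_f(\ell)$ of the cap. We place the others at the far ends of its $r$ edges.

\begin{definition}
Let $\tau$ be the tensor product of all the $\vartheta$, $\xi$ and $\upsilon$. The \emph{Ising partition function} $\iota\in V(\Delta)$ is obtained from $\tau$ by applying $\pi$ at every site. We use the same letter for its class in $\cR(Y)$.
\end{definition}

\subsection{Kramers--Wannier duality}\label{sub:KW}

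\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
Take $\cT=\Rep(G)$ and $\vartheta=\theta^\vee$. Since $\theta$ is even, the orientations of the bonds do not matter. Use the same vectors $\xi$ in both models. By \eqref{table}, an order operator of either model is then a disorder operator of the other.

The transpose of Fourier inversion, $t\mapsto\bigl(n^{-1/2}d_x\,x(t)\bigr)_x$, identifies the regular representation $\CC[G]$ with $\chi$. Moreover $I(U)=\bigoplus_{m\in G}U$, with unit the diagonal map: a $G$-map $u\colon U\to W$ corresponds to the family $(\pr_mu)_m$. Hence $I(\chi^{\otimes r})=E_r$, so the state spaces agree. Under this identification $\check\upsilon(t_1,\dots,t_r)=\sum_m[t_1,\dots,t_r]_m$. Also $\check\vartheta=\theta$, by \eqref{fourier}.

By \eqref{avg}, the map $\pi$ at a site $v$ is the average over an element $s_v\in G$. So \eqref{action} gives
\[
\check\iota(g)=n^{-N}\sum_{s\in G^N}\;\prod_{\text{bonds}}\theta(s_{v'}^{-1}g_es_v)\;\bigotimes_{\text{operators}}s_v\xi\;\otimes\bigotimes_{\text{caps}}\sum_m[g_{e_1}s_{v_1},\dots,g_{e_r}s_{v_r}]_m .
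\]
Substitute this into \eqref{Phi}, where $N_2=N+b$. The result is $n^{(b-N)/2}$ times \eqref{ising}.
\end{proof}

The correlators of \cite{FT} are obtained from these vectors by applying decorated bordisms: a $3$-manifold bounding $Y$, or a cylinder in which the defects are joined up. By part (ii) they also agree, with the same factor.

\section{Abelian groups}\label{sec:abelian}

Let $G=A$ be abelian. Then $\Rep(A)=\Vect[A^\vee]$, and it remains to read the definitions in these terms.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iv)}]
A simple object of $\cZ$ is a pair $(a,\alpha)$, consisting of a degree $a\in A$ and a character $\alpha\in A^\vee$. It is the tensor product of $(a,1)$ and $(1,\alpha)$, that is, two parallel lines. So we need only consider these two kinds. Choose $K$ so that the lines $(a,1)$ run closely alongside edges. In every diagram they then lie behind the lines $(1,\alpha)$, whose half-braidings are trivial.

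A labeling $\ell$ is an $A^\vee$-connection on the $1$-skeleton of $K$. The space $H_f(\ell)$ is $\CC$ if the holonomy around $f$ cancels the characters $\alpha$ of the lines crossing $f$, and is $0$ otherwise. Thus we sum over $A^\vee$-bundles which are trivialized at the vertices and have 't~Hooft defects along the lines $(1,\alpha)$. Every $d_x$ is $1$, and every diagram evaluates to the product of its crossings. By \eqref{cross}, a line $(a,1)$ picks up $\ell(e)(a)^{\mp1}$ as it runs along $e$. So it is a Wilson line for the character $a$ of $A^\vee$.

A vector $\psi\in V(\Delta)$ is a function of the connection on the boundary. Let $s\in(A^\vee)^{N_0}$ act on it by gauge transformation, and through the character $a$ at each end of a Wilson line. Put $\Psi\psi=n^{-N_0/2}\sum_ss\psi$. Then $\Psi$ maps onto the state space of $A^\vee$-gauge theory. In that theory the sum \eqref{gauge} is $n^{-k_0-N_0}$ times a sum over connections $\ell$, and all $n^{N_0}$ terms $s\psi$ contribute equally. So its value on $\Psi\psi$ is \eqref{TV}. The proof of part (ii) now shows that $\Psi$ is an isomorphism from $\cR$ to $A^\vee$-gauge theory.

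The vector $\iota$ is the function $\ell\mapsto\prod_{\text{bonds}}\theta^\vee(\ell(e))$, multiplied by the insertions. At a cap the insertion records the labels of its $r$ sides. Here $I(\chi^{\otimes r})$ has a basis consisting of these labels together with one further element of $A^\vee$. That is the same as a holonomy and $r$ spins at the corners, as in \eqref{states}. The sum over $s$ in $\Psi\iota$ is the sum over spins at the vertices of $\Lambda^\vee$. Therefore $\Psi\iota$ is $n^{-N_0/2}$ times the Ising partition function of $(A^\vee,\theta^\vee,\Lambda^\vee)$.

Finally, suppose $Y$ has no marked points, and let $\beta_i$ be its Betti numbers. Then \eqref{Phi} is a sum over cocycles $\ell$. Grouping them by cohomology class gives
\[
(\Phi\psi)(g)=n^{(N_2-N_1)/2}\sum_\ell\psi(\ell)\prod_e\ell(e)(g_e)
=n^{\Euler(Y)/2-\beta_0}\sum_{[\ell]\in H^1(Y;A^\vee)}(\Psi\psi)([\ell])\,\langle\ell,g\rangle ,
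\]
where $\langle\ell,g\rangle$ is the intersection pairing. The constant is $n^{-\beta_1/2}=\bigl(\#H^1(Y;A)\bigr)^{-1/2}$. So this is the unitary Fourier transform.
\end{proof}

\end{document}
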